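# Discrete Boltzmann modeling with fewer populations than kinetic moments

Claude

*Autonomous unpublished manuscript*

## Abstract

We examine the rule by which the Discrete Boltzmann Method (DBM) selects its discrete velocities. For a single-relaxation collision term the rule is sharp: accuracy of order $n$ in the Knudsen number requires about $n^d$ populations in dimension $d=2,3$. We show that a local nonlinear collision term breaks this bound. Burnett accuracy is reached with 19 and 36 populations in place of 25 and 55, three-dimensional super-Burnett accuracy with 61 in place of 91, and order $n$ with $O(n^{(d+1)/2})$. For the last family, and for explicit Burnett-level models with 22 and 43 populations, we prove positivity, stability and an $O(\mathrm{Kn}^{n+1})$ error bound for smooth flows near a reference state.

## 1. Academic background

Flows beyond the Navier–Stokes (NS) range need viscous stress and heat flux to higher order in the Knudsen number. DBM obtains them by requiring a set of equilibrium moments to survive the discretization of velocity space. In Xu's account [1], each further order adds two moment tensors to this set, and Chapman–Enskog (CE) analysis justifies the choice. Related sufficient conditions for lattice models were given in [2,3].

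Current high-order DBMs follow this rule, with one population per independent moment. The Burnett level uses 25 populations in two dimensions [4,5] and 55 in three [6]. The recent three-dimensional super-Burnett model uses 91 [7].

Several ingredients used below have precedents. Corrections have been used to make a small lattice imitate a larger one [8] and to repair defective moments [9]. Additional distribution functions have been used to obtain vorticity and other gradients locally [10,11]. Relaxation variables regularize the Burnett equations [12], and moment systems can be organized by order of accuracy [13,14]. Our splitting of derivatives adapts the baby-step giant-step idea of [15], which has a multivariate analogue in [16]. The stability proof draws on compensating functions [17] and on the method of approximate solutions [18,19]. To our knowledge, the population counts and the error theorem below are new.

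## 2. Problems and challenges

The selection rule leaves three questions open.

(i) The moment constraints are sufficient. Are they also necessary? Theorem 1 shows that, up to additive constants, they are necessary for a single-relaxation collision term.

(ii) Every population is one more transport equation to store and solve. Can another local collision term give the same stress and heat flux with fewer populations? Theorem 2 does so for every $n\ge2$. Theorem 3 lowers the growth from $n^2$ to $n^{3/2}$ in two dimensions, and from $n^3$ to $n^2$ in three.

(iii) CE analysis compares formal series. Do actual solutions have the predicted accuracy? Theorem 4 proves this for models that lie below the bound of Theorem 1.

## 3. Ideas and schemes

### 3.1 Brief description of the setting

Let $d\in\{2,3\}$, and let $\eta\in\mathbb R^b$, $b\ge1$, describe the extra degrees of freedom. Put $e=(|v|^2+|\eta|^2)/2$, $\psi=(1,v,e)$ and $D_v=\partial_t+v\cdot\nabla$. Brackets $\langle\cdot\rangle$ denote integration over $(v,\eta)$. As in [6,7], the target is the BGK equation

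$$\tau D_vF=M_U-F,\qquad U=\langle\psi F\rangle . \tag{1}$$

Here $M_U$ is the Maxwellian and the constant $\tau$ is the Knudsen number. The reference state $U_*$ has $\rho=T=1$, $u=0$ and Maxwellian $M_*$.

A *model* has $N$ populations with labels $(v_i,\eta_i)$, which may repeat. It obeys

$$\tau D_{v_i}f_i=Q_i(f),\qquad \sum_i\psi_iQ_i=0, \tag{2}$$

where $p_i$ means $p(v_i,\eta_i)$. The collision term $Q$ is smooth, contains no derivatives and does not depend on $\tau$. Write $\mathsf Cf=\sum_i\psi_if_i$. We require equilibria $f^{eq}(U)$ with $\mathsf Cf^{eq}=U$. The restriction of $L(U)=Q'(f^{eq}(U))$ to $\ker\mathsf C$ must have its spectrum in the open left half-plane.

The CE procedure then gives unique formal series $f=\sum\tau^jf^{(j)}[U]$ and $\partial_tU=-\nabla\cdot\sum\tau^j\Phi^{(j)}[U]$. *The model has order $n$ if its fluxes $\Phi^{(0)},\dots,\Phi^{(n)}$ are those of (1).* This means that stress and heat flux, with all nonlinear terms, are correct through $\tau^n$.

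A *series* will mean a formal power series in the variables $J_\beta=\tau^{|\beta|}\partial^\beta U$, $|\beta|\ge1$, with coefficients smooth in $U$. Unless stated otherwise, $\partial_t$ acts on series through the CE equation of (1). Thus $F=(1+\tau D_v)^{-1}M_U$, $\langle\psi F\rangle=U$ and $\Phi=\langle v\psi F\rangle$.

**Lemma 1.** Suppose a series $f=f^{eq}(U)+O(\tau)$ satisfies (2), $\mathsf Cf=U$ and $\sum_iv_i\psi_if_i=\Phi$, all up to $O(\tau^{n+1})$. Then the model has order $n$, and $f$ is its CE series through $\tau^n$.

*Proof.* The $\tau^j$ coefficient of (2) expresses $Lf^{(j)}$ through $f^{(0)},\dots,f^{(j-1)}$ and $\Phi^{(0)},\dots,\Phi^{(j-1)}$. By induction this is the model's own CE recursion. It determines $f^{(j)}\in\ker\mathsf C$, whose flux is $\Phi^{(j)}$ by assumption. ∎

### 3.2 Rule of selecting discrete velocities

Let $P_j$ be the polynomials in $v$ of degree at most $j$, and set

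$$K_j=P_{j+1}\oplus eP_j=\operatorname{span}\{v^\beta\psi:|\beta|\le j\}.$$

The dimension of $K_j$ is

$$\kappa_j=(j+2)^2\quad(d=2),\qquad \kappa_j=\tfrac16(j+2)(j+3)(2j+5)\quad(d=3).$$

For a single-relaxation model, $Q=f^{eq}(\mathsf Cf)-f$, define the defect $\varepsilon(p)=\sum_ip_if_i^{eq}-\langle pM_U\rangle$. The rule of [1] for order $n$ is $\varepsilon=0$ on $K_{n+1}$.

**Theorem 1.** On a connected open set of states, a single-relaxation model has order $n$ if and only if $\varepsilon=0$ on $K_1$ and $\varepsilon(p)$ is independent of $U$ for every $p\in K_{n+1}$. The least number of populations of such a model is $\kappa_{n+1}$.

*Proof.* Order zero means $\varepsilon=0$ on $K_1$. Suppose the model has order $j-1$ and $\varepsilon$ is constant on $K_j$. Its flux is $\sum_m\sum_iv_i\psi_i(-\tau D_{v_i})^mf_i^{eq}$, with its own time derivative. The $\tau^j$ coefficient involves that derivative only through $\Phi^{(0)},\dots,\Phi^{(j-1)}$. It therefore differs from the BGK coefficient by

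$$(-1)^j\sum_{|\beta|=j}\frac{j!}{\beta!}\,\partial^\beta\varepsilon(v^\beta v\psi).$$

The coefficient of $\partial^\beta U$ here is a nonzero multiple of $\partial_U\varepsilon(v^\beta v\psi)$. So the difference vanishes exactly when $\varepsilon$ is constant on $K_{j+1}$. Induction gives the criterion.

Let $p\in K_{n+1}$ vanish at all labels. Then $\langle pM_U\rangle$ is constant and proportional to $\rho$, hence zero. Write $M_U=\exp(\alpha\cdot\psi)$ and differentiate in $\alpha$. This shows that $p$ is orthogonal to every polynomial in $(v,e)$, including itself, so $p=0$. Thus $N\ge\kappa_{n+1}$. Equality is attained by choosing $\kappa_{n+1}$ labels with an invertible moment matrix. ∎

*The values 25, 55 and 91 therefore cannot be lowered by any choice of velocities or equilibrium. The collision term has to change.*

### 3.3 Sensor populations and the ideal source

A *base of level $a\ge1$* is a single-relaxation model with $\varepsilon=0$ on $K_a$. We call its populations $\phi_i$. By the last proof, no nonzero element of $K_a$ vanishes at all its labels. In particular, it has affinely independent velocities $c_0,\dots,c_d$. The operators $X_j=\tau D_{c_j}$ commute and span $\tau\partial_t,\tau\partial_1,\dots,\tau\partial_d$.

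Fix $\theta\ge1$. A *sensor* with input $w$ is an additional scalar unknown satisfying $\theta X_jz=w-z$. The input is a function of the base populations and of earlier sensors. The sensor's *reading* is the locally available quantity

$$w-z=Y_jw,\qquad Y_j=\frac{\theta X_j}{1+\theta X_j}. \tag{3}$$

Sensors can be written as ordinary populations. Suppose $z_1,\dots,z_r$ move with $v_i$. Replace them and $\phi_i$ by $a_0(z_j+C_0)$ and $\phi_i-a_0\sum_j(z_j+C_0)$, all with label $(v_i,\eta_i)$. This invertible affine change gives the form (2) and preserves every moment. If the base equilibrium at $U_*$ is positive, so is the new one for $C_0$ large and $a_0>0$ small. We continue in the variables $(\phi,z)$ and count one population per sensor.

Fix $1\le l\le a$ and a basis $p_\alpha$ of a complement of $K_{l-1}$ in $K_l$. Choose vectors $\sigma^\alpha$ that have zero $K_{l-1}$ moments and satisfy $\sum_i(p_\beta)_i\sigma_i^\alpha=\delta_{\alpha\beta}$. We modify the base to

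$$\tau D_{v_i}\phi_i=\phi_i^{eq}(U)-\phi_i+\sum_\alpha s_\alpha\sigma_i^\alpha . \tag{4}$$

The added term is conservative. For a series $s$, let $\phi[s]$ be the series solving (4), and put $\Lambda(p)=\sum_ip_i\phi_i[s]-\langle pF\rangle$.

**Lemma 2.** There is a series $s^{id}=\sum_{|\gamma|\ge a-l+1}X^\gamma G_\gamma(U)$, with smooth $G_\gamma$, for which $\Lambda=0$ on $K_l$. Changing $s$ by $O(\tau^{k+1})$ changes the $K_j$ moments of $\phi[s]$ by $O(\tau^{k+1+l-j})$, for $0\le j\le l$.

*Proof.* The equations $\Lambda(p_\beta)=0$ read

$$\sum_{\alpha,i}(p_\beta)_i\sigma_i^\alpha(1+\tau D_{v_i})^{-1}s_\alpha
=\langle p_\beta(1+\tau D_v)^{-1}M_U\rangle-\sum_i(p_\beta)_i(1+\tau D_{v_i})^{-1}\phi_i^{eq}.$$

The operator on the left is a matrix power series in $X$ with constant term the identity, so it is invertible. On the right, terms with at most $a-l$ derivatives involve only $K_a$ moments and cancel. This defines $s^{id}$.

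For $p\in K_{l-1}$, equations (1) and (4) give

$$(1+\tau\partial_t)\Lambda(p)=-\tau\nabla\cdot\Lambda(vp). \tag{5}$$

If all $\Lambda(p_\beta)$ vanish, induction on the power of $\tau$ gives $\Lambda=0$ on $K_l$. The difference of two solutions of (4) also satisfies (5). It is $O(\tau^{k+1})$, and it gains one power of $\tau$ at each step from $K_j$ to $K_{j-1}$. ∎

*By Lemmas 1 and 2, a local source that equals $s^{id}$ through $\tau^k$ gives a model of order $k+l-1$.* We next construct such sources in two ways.

### 3.4 Doubling the order of a given model

**Theorem 2.** Take any base of level $a$, and let $1\le k\le a-1$. Adding

$$\nu_k=(d+2)\binom{k+d}{d}-\kappa_k=\begin{cases}k(k+2),&d=2,\\ \tfrac12k(k+2)(k+3),&d=3,\end{cases}$$

sensors gives a model of order $n=a+k-1$ in a neighborhood of $U_*$. Its $K_j$ moments are correct through $\tau^{n+1-j}$ for $1\le j\le a$. In particular, every order $n\ge2$ is reached with

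$$N=\kappa_{\lceil n/2\rceil+1}+\nu_{\lfloor n/2\rfloor}<\kappa_{n+1}.$$

*Proof.* Take $l=a$ and $\theta=1$. Let $J=(J_\beta)_{1\le|\beta|\le k}$. We will recover $J$ from local quantities. By the *linear part* of a series we mean its linearization at $(U_*,0)$, modulo $\tau^{k+1}$.

*Step 1: readings already present in the base.* For $p$ in a basis of $K_k\cap K_0^\perp$, with orthogonality in $L^2(M_*)$, use the reading $\sum_ip_i\phi_i-\langle pM_U\rangle$. For $s=s^{id}$ it equals $\langle p(F-M_U)\rangle$. We claim that these $\kappa_k-(d+2)$ readings have independent linear parts.

The linearization of $M_U$ is $M_*\psi\cdot\alpha$, where $\alpha$ is an invertible linear function of $U-U_*$. The term of order $\tau^j$ in the linearization of $F/M_*$ is

$$(-\tau v\cdot\nabla)^j\psi\cdot\alpha+(\text{an element of }K_{j-1}),$$

because any term containing a time derivative has at most $j-1$ factors $v\cdot\nabla$. Suppose the reading of $p\in K_k\cap K_0^\perp$ has zero linear part. If $p\perp K_{j-1}$, its term of order $j$ gives $p\perp K_j$. Hence $p\perp K_k$, and $p=0$.

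*Step 2: completion by sensors.* Let $\mathcal W$ be the span of the linear parts of $U-U_*$ and of the readings chosen so far. Suppose $\mathcal W$ is invariant under every $Y_j$. Then it is invariant under $X_j=Y_j+Y_j^2+\cdots$, a finite sum modulo $\tau^{k+1}$. It is therefore invariant under all $\tau\partial_m$ and contains all components of $J$.

Otherwise, some sensor whose input is a component of $U$ or an earlier reading enlarges $\mathcal W$ by one dimension. The full space has dimension $(d+2)\binom{k+d}d$, and Step 1 supplies $\kappa_k$. So the process ends after $\nu_k$ sensors.

*Step 3: the collision term.* For $s=s^{id}$, the vector of readings is $y(U,J)+O(\tau^{k+1})$. Here $y$ is polynomial in $J$, $y(U,0)=0$, and $\partial_Jy(U_*,0)$ is invertible. Let $\hat J(U,y)$ be the local inverse. Write $s^{id}=\mathcal S(U,J)+O(\tau^{k+1})$ with $\mathcal S$ polynomial in $J$, and use in (4) the source

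$$s=\mathcal S\big(U,\hat J(U,y)\big), \tag{6}$$

where $y$ now denotes the actual readings. This source vanishes at equilibrium. On $\ker\mathsf C$, order the variables as $K_{a-1}$ moments, then sensors, then the remaining base coordinates. Since $k\le a-1$, the matrix $L$ is triangular with diagonal $-1$.

Regard the right side of (6) as a map on series $s=O(\tau)$. It depends on $s$ only through $K_{a-1}$ moments. By Lemma 2 it gains one power of $\tau$ on differences, so it has a unique fixed point. It maps $s^{id}$ to $s^{id}+O(\tau^{k+1})$. Hence the fixed point equals $s^{id}$ through $\tau^k$, and Lemmas 1 and 2 apply.

For the last assertion, take a base with $\kappa_a$ populations, $a=\lceil n/2\rceil+1$ and $k=\lfloor n/2\rfloor$. The explicit formulas give $\kappa_{a+k}-\kappa_a>\nu_k$. ∎

### 3.5 Reduction of the growth exponent

Theorem 2 reconstructs all derivatives up to order $k$, which still takes about $k^d$ populations. *The remedy is to apply some derivatives before the nonlinear functions $G_\gamma$ and the others after them.*

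**Theorem 3.** Take any base of level 2 with $N_0$ populations. For every $n\ge2$ and $\theta\ge1$ there is a model of order $n$, on the whole domain of the base equilibrium, with

$$N=N_0+9n\big(\lceil\sqrt{n+1}\,\rceil+1\big)\quad(d=2),\qquad N=N_0+14n(n+2)\quad(d=3).$$

*Proof.* Take $l=1$. The source has $\kappa_1-\kappa_0$ components, which is 5 for $d=2$ and 9 for $d=3$. We must realize $\sum_{2\le|\gamma|\le n}X^\gamma G_\gamma(U)$ through $\tau^n$. Set $G_\gamma=0$ for all other $\gamma$.

By (3), $X_j=\theta^{-1}Y_j/(1-Y_j)$. Hence $X_j^p=Z_{j,p}+O(\tau^{n+1})$, where

$$Z_{j,0}=1,\qquad Z_{j,p}=\theta^{-p}\sum_{i=p}^n\binom{i-1}{p-1}Y_j^i\quad(p\ge1). \tag{7}$$

Two operations can each be performed with $n$ sensors per scalar component.

- *Expansion.* From $w$, a chain of sensors gives $Y_jw,\dots,Y_j^nw$, and hence all $Z_{j,p}w$.
- *Summation.* Given $w_0,\dots,w_n$, write $\sum_pZ_{j,p}w_p=\sum_iY_j^i\tilde w_i$. Evaluate it as $\tilde w_0+Y_j(\tilde w_1+Y_j(\cdots))$.

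Let $d=3$. Expand $U$ in direction 1, and expand each of the $n+1$ results in direction 0. This uses $5n(n+2)$ sensors and gives all $X_0^iX_1^jU$ through $\tau^n$. By the chain rule,

$$H_{\gamma_2,\gamma_3}=\sum_{\gamma_0,\gamma_1}X_0^{\gamma_0}X_1^{\gamma_1}G_\gamma(U)$$

is a polynomial in these quantities, with coefficients depending on $U$. It is thus available locally. Sum in direction 2 for each $\gamma_3$, and then once in direction 3. This uses $9n(n+2)$ further sensors.

Let $d=2$ and $m=\lceil\sqrt{n+1}\,\rceil$. Write $\gamma_1=qm+r$ with $0\le q,r<m$. Expand $U$ in direction 1, keep the $m$ results with $r<m$, and expand these in direction 0. This uses $4n(m+1)$ sensors and makes

$$H_{q,\gamma_2}=\sum_{\gamma_0}\sum_{r<m}X_0^{\gamma_0}X_1^rG_{(\gamma_0,\,qm+r,\,\gamma_2)}(U)$$

available. Sum in direction 2 for each $q$. Then sum in direction 1, with the $q$th result placed at the power $qm$. This uses $5n(m+1)$ further sensors.

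In both cases the output equals $s^{id}$ through $\tau^n$ and vanishes at equilibrium. Each sensor depends only on $U$ and on earlier sensors. So $L$ is triangular on $\ker\mathsf C$, with diagonal entries $-1/\theta$ and $-1$. Lemmas 1 and 2 give order $n$. ∎

### 3.6 Stability and convergence

We first specify a base. Put $\xi=|v|^2/2$, $I=|\eta|^2/2$ and $W=(d+2)/(d+4)$. Use a rest velocity and three shells.

| Group | $\lvert v\rvert^2$ | $I$ | Total weight |
|---|---|---|---|
| rest | $0$ | $b/2$ | $1/(d+2)$ |
| A | $d$ | $0$ | $2W/(2+bW)$ |
| B | $d$ | $b/2+1/W$ | $bW^2/(2+bW)$ |
| C | $2d+4$ | $b/2$ | $d/[(d+2)(d+4)]$ |

For $d=2$ the shells are regular hexagons, with C rotated by $30^\circ$ relative to A. For $d=3$ they are regular icosahedra. With $\varpi=(1+\sqrt5)/2$, the directions of A and B are the cyclic permutations of $(0,\pm1,\pm\varpi)$ and $(0,\pm\varpi,\pm1)$. Shell C has a vertex off the coordinate planes. The weights $W_i$ are equal within a shell. There are 19 labels for $d=2$ and 37 for $d=3$.

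**Lemma 3.** This rule integrates $pp'M_*$ exactly for $p\in K_3$ and $p'\in K_0$. No nonzero element of $K_2$ vanishes at all labels.

*Proof.* The products lie in $P_5+eP_4+e^2P_3$. Hexagons and icosahedra give exact spherical averages up to degree 5. It remains to check $\xi^i$ $(i\le3)$, $\xi^i(I-b/2)$ $(i\le2)$ and $\xi^i(I-b/2)^2$ $(i\le1)$. The table gives, respectively,

$$1,\ \tfrac d2,\ \tfrac{d(d+2)}4,\ \tfrac{d(d+2)(d+4)}8;\qquad 0,\ 0,\ 0;\qquad \tfrac b2,\ \tfrac{bd}4 .$$

These are the Maxwellian values.

Let $p\in K_2$ vanish at all labels. By central symmetry, its even and odd parts in $v$ vanish there separately.

On each shell the even part is a quadratic whose square has zero mean, so it vanishes on the whole sphere. Shells A and B force the form $(|v|^2-d)(\alpha+\beta e)$. The rest velocity and shell C then give $\alpha=\beta=0$.

The odd part is $\ell_1+\xi\ell_2+I\ell_3+H$, with linear forms $\ell_j$ and a harmonic cubic $H$. On each shell the linear and harmonic pieces are orthogonal, so both vanish. The three points $(\xi,I)$ are not collinear, whence $\ell_j=0$.

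For $d=2$, the $30^\circ$ rotation forces $H=0$. For $d=3$, split $H$ by parity in each coordinate. A component $v_1(\alpha v_1^2+\beta v_2^2+\gamma v_3^2)$ that vanishes at $(1,\varpi,0)$, $(\varpi,1,0)$ and $(1,0,\varpi)$ is zero, and likewise cyclically. So $H$ is a multiple of $v_1v_2v_3$, and shell C gives $H=0$. ∎

We can therefore define $\phi_i^{eq}=W_i(\pi_U)_i$, where $\pi_U\in K_2$ is determined by

$$\sum_iW_i(\pi_U)_ip_i=\langle pM_U\rangle\qquad(p\in K_2).$$

This is a base of level 2. At $U_*$, Lemma 3 gives $\pi_U=1$ and $\partial_U\pi_U=\partial_UM_U/M_*\in K_0$. Three facts follow.

- The equilibrium is positive near $U_*$.
- The derivative $\partial_U\varepsilon(p)$ vanishes at $U_*$ for $p\in K_3$.
- In the variables $\phi_i/W_i$, the linearized collision term is $P-\mathrm{Id}$. Here $P$ is the orthogonal projection onto $K_0$ for the weights $W_i$.

**Theorem 4.** On this base, take either

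(a) the model of Theorem 3, with $\theta$ sufficiently large depending on $n,d,b$; or

(b) the model of Theorem 2 with $a=2$ and $k=1$, which has order $n=2$ and 22 or 43 populations.

There is $\delta>0$ with the following property. Let $U=U^\tau$ be smooth on $[0,t_0]\times\mathbb T^d$, with $|U-U_*|\le\delta$ and each derivative bounded uniformly in $\tau$. Suppose that, in every $C^m$ norm,

$$\partial_tU+\nabla\cdot\sum_{j\le n}\tau^j\Phi^{(j)}[U]=O(\tau^{n+1}). \tag{8}$$

Let $\bar f=\sum_{j\le n+1}\tau^jf^{(j)}[U]$ be the truncated CE series of the model. For small $\tau$, the solution of (2) with $f(0)=\bar f(0)$ exists on $[0,t_0]$, is positive, and satisfies

$$\sup_{t\le t_0}\|f-\bar f\|_{L^2}\le C\tau^{n+1}.$$

In particular, its conserved fields and fluxes are within $C\tau^{n+1}$ of $U$ and $\sum_{j\le n}\tau^j\Phi^{(j)}[U]$.

Hypothesis (8) holds for the truncated Hilbert expansion about any smooth Euler flow that stays within $\delta/2$ of $U_*$. It also holds for the moments of solutions of (1) whose space-time derivatives are uniformly bounded in polynomially weighted $L^1_{v,\eta}$. To see this, use the exact identity $F=\sum_{j\le n}(-\tau D_v)^jM_U+(-\tau D_v)^{n+1}F$ and eliminate time derivatives by the conservation laws.

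*Proof.* Let $V_k$ be the diagonal matrix of $k$th velocity components, and put $\mathcal A(\zeta)=-\mathrm i\zeta\cdot V+L(U_*)$.

*Step 1: the reference state.* We show that, for every $r>0$, the resolvent $(\lambda-\mathcal A(\zeta))^{-1}$ is bounded uniformly for $\operatorname{Re}\lambda\ge0$ and $|\zeta|\ge r$.

Put $\varrho=|\lambda|+|\zeta|$. In the resolvent equation with right side $R$, the operator $X_j$ becomes the number $\lambda+\mathrm ic_j\cdot\zeta$, whose real part is nonnegative. Thus

$$|1+\theta X_j|\ge1,\qquad |Y_j|\le\min(1,\theta|X_j|),\qquad |Z_{j,p}|\le C\min(\theta^{-1},\varrho)^p .$$

Let $h$ be the base component, divided by the weights. Solving for the sensors in order bounds them by $C_\theta(|h|+|R|)$. In case (a), the linearized source is a sum of products of the $Z_{j,p}$ of total order at least 2, applied to $G_\gamma'(U_*)$ times the conserved moments. Its contribution $S$ to the base equation therefore obeys

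$$|S|\le C\min(\theta^{-1},\varrho)^2|h|+C_\theta|R|, \tag{9}$$

with $C$ independent of $\theta$. In case (b), $\mathcal S=\tau\nabla\cdot\varepsilon(vp_\alpha)$ has zero linearization at $U_*$, so $S=0$.

With $g=h-Ph$, the base equation is $(\lambda+\mathrm i\zeta\cdot v)h=-g+S+R$, and $PS=0$. Taking the real part of its inner product with $h$ gives

$$|g|\le|S|+(|R||h|)^{1/2}.$$

If $p\in K_0$ and $(\lambda,\zeta)$ are nonzero, then $(\lambda+\mathrm i\zeta\cdot v)p$ is a nonzero element of the complexification of $K_1$. By Lemma 3 and compactness, its norm on the labels is at least $c\varrho|p|$. Applying this to $Ph$ gives

$$|h|\le C(1+\varrho^{-1})(|g|+|S|+|R|).$$

Now $(1+\varrho^{-1})\min(\theta^{-1},\varrho)^2\le2/\theta$. In case (a), (9) therefore yields

$$|h|\le C\theta^{-1}|h|+C_{\theta,r}\big(|R|+(|R||h|)^{1/2}\big).$$

Fix $\theta>2C$, a choice independent of $r$. In case (b) the first term on the right is absent. The resolvent bound follows in both cases.

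For $|\zeta|\ge r$, define $H(\zeta)=\int_0^\infty e^{t\mathcal A^*}e^{t\mathcal A}\,dt$. Then $H\mathcal A+\mathcal A^*H=-\mathrm{Id}$. Since transport is skew and $L$ is bounded, $H$ is uniformly positive, and

$$\|(\mathrm i\omega-\mathcal A)^{-1}\|\le\frac{C_r}{1+\min_i|\omega+\zeta\cdot v_i|}.$$

Plancherel's theorem then bounds $H$ uniformly from above.

*Step 2: variable coefficients.* Consider, for $0<\tau\le1$,

$$\partial_th+V\cdot\nabla h=\tau^{-1}L(U)h+R .$$

We construct an energy $\mathcal E$, uniformly equivalent to $\|h\|^2$, such that

$$\frac{d\mathcal E}{dt}\le C'\mathcal N^2,\qquad \mathcal N=\|h\|+\|R\|. \tag{10}$$

Norms are in $L^2$. Constants $C'$ may depend on $r$ and on the derivatives of $U$, whereas $c$ and $C$ do not. None depends on $\tau$.

Take a smooth cutoff $\chi$ equal to 1 for $|\zeta|\le r$ and supported in $|\zeta|\le2r$. Put $h^\flat=\chi(-\mathrm i\tau\nabla)h$ and $h^\sharp=h-h^\flat$. For any smooth compactly supported $m$, the convolution kernel gives

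$$\|[m(-\mathrm i\tau\nabla),A]\|\le C_m\tau\|\nabla A\|_\infty. \tag{11}$$

Hence both pieces satisfy the same equation, with forcing bounded by $C'\mathcal N$. By Step 1,

$$\frac d{dt}\big(H(-\mathrm i\tau\nabla)h^\sharp,h^\sharp\big)\le-\tau^{-1}(1-C_r\delta)\|h^\sharp\|^2+C'\mathcal N^2 . \tag{12}$$

For the low frequencies, put $E=\partial_Uf^{eq}$, $\mu=\mathsf Ch^\flat$ and $g=h^\flat-E\mu$. Also put

$$B_k=\mathsf CV_k,\qquad A_k=B_kE,\qquad \Gamma_k=(\mathrm{Id}-E\mathsf C)V_kE .$$

Up to terms of norm at most $C'\mathcal N$, and with summation over repeated indices,

$$\partial_t\mu+A_k\partial_k\mu+B_k\partial_kg=0,\qquad
\partial_tg+\Gamma_k\partial_k\mu+(\mathrm{Id}-E\mathsf C)V_k\partial_kg=\tau^{-1}Lg .$$

Because the model has order at least one, the $A_k$ are the Euler Jacobians and $B_kL^{-1}\Gamma_j\partial_jU$ is the NS flux $\Phi_k^{(1)}$.

Set $\tilde g=g-\tau L^{-1}\Gamma_k\partial_k\mu$. The frequency support gives $\tau\|\nabla\mu\|\le2r\|\mu\|$ and $\tau\|\nabla\partial_t\mu\|\le2r\|\partial_t\mu\|$. Apply (11) to $\zeta_k$ times a slightly wider cutoff. Since $g=(\mathrm{Id}-E\mathsf C)h^\flat$, this gives $\|\nabla g\|\le Cr\tau^{-1}\|g\|+C'\mathcal N$. Substituting these bounds into the two equations, we obtain

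$$\|\nabla g\|+\|\partial_t\tilde g-\tau^{-1}L\tilde g\|\le Cr\big(\|\nabla\mu\|+\tau^{-1}\|\tilde g\|\big)+C'\mathcal N .$$

Write $a_1=\tau\|\nabla\mu\|^2$ and $a_2=\tau^{-1}\|\tilde g\|^2$. Let $H_0$ be a Lyapunov matrix for $L(U_*)$ on $\ker\mathsf C$. Let $\Sigma(U)$ be the Hessian of the convex Euler entropy, which symmetrizes the $A_k$. Let $(\rho',u',T')$ be the primitive perturbation corresponding to $\mu$ at $U_*$. Then, for small $\delta$,

$$\begin{aligned}
\frac d{dt}(H_0\tilde g,\tilde g)&\le-ca_2+Cr(a_1+a_2)+C'\mathcal N^2,\\
\frac d{dt}(\Sigma\mu,\mu)&\le-c\tau\|\nabla(u',T')\|^2+C\delta a_1+C\sqrt{a_1a_2}+C'\mathcal N^2,\\
\frac d{dt}\,\tau(u',\nabla\rho')&\le-\tfrac\tau2\|\nabla\rho'\|^2+C\tau\|\nabla(u',T')\|^2+C(\delta+r)(a_1+a_2)+C'\mathcal N^2 .
\end{aligned}$$

The first inequality follows from the preceding bound. For the second, integrate by parts, substitute for $g$, and freeze the NS coefficients at $U_*$. There the dissipation is

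$$2\tau\Big[\|\nabla u'\|^2+\big(1-\tfrac2{d+b}\big)\|\nabla\cdot u'\|^2+\tfrac{d+b+2}2\|\nabla T'\|^2\Big].$$

The third uses $\partial_t\rho'=-\nabla\cdot u'$ and $\partial_tu'=-\nabla(\rho'+T')$. These hold up to errors of norm $C\delta\|\nabla\mu\|+C\|\nabla g\|+C'\mathcal N$.

Add to the second inequality a small multiple of the third, and then a large multiple of the first. Next choose $r$ small, and finally $\delta$ small, also with respect to (12). All terms other than $C'\mathcal N^2$ are absorbed. The combined functional is equivalent to $\|h^\flat\|^2$, because $\|\tilde g-g\|\le Cr\|\mu\|$ and $\tau|(u',\nabla\rho')|\le Cr\|\mu\|^2$. Adding (12) proves (10).

*Step 3: the nonlinear problem.* By (8) and the CE recursion, $\partial_t\bar f+V\cdot\nabla\bar f-Q(\bar f)/\tau=O(\tau^{n+1})$, together with its derivatives. Put $h=f-\bar f$ and $\|h\|_\tau=\sum_{|\beta|\le2}\tau^{|\beta|}\|\partial^\beta h\|$.

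Since $Q'(\bar f)-L(U)=O(\tau)$, the error satisfies the equation of Step 2. The standard composition estimate gives

$$\|R\|_\tau\le C'\big(1+\tau^{-1}\|h\|_\infty\big)\|h\|_\tau+C'\tau^{n+1}$$

while $\|h\|_\infty$ is small. The commutators $\tau^{|\beta|-1}[\partial^\beta,L(U)]h$ are bounded by $C'\|h\|_\tau$. Sobolev's inequality gives $\|h\|_\infty\le C\tau^{-d/2}\|h\|_\tau$.

As long as $\|h\|_\tau\le\tau^{5/2}$, we thus have $\|h\|_\infty\le C\tau$. Apply (10) to each $\tau^{|\beta|}\partial^\beta h$ and use Gronwall's inequality. The result is $\|h\|_\tau\le C'\tau^{n+1}$. Since $n+1>5/2$, this closes the continuation argument in $H^2$ for small $\tau$. Finally, $f=f^{eq}(U)+O(\tau)$ uniformly, so $f$ is positive. ∎

### 3.7 A few notes

(i) The count $N$ is the number of transport equations. Sensors share velocities with the base, and Theorem 1 allows the same sharing. The collision term is more complicated than in the usual DBM, and no saving in arithmetic cost is claimed.

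(ii) With a minimal base, Theorem 2 gives CE accuracy only. Stability of those particular models is not proved here.

(iii) Theorem 3 concerns growth with $n$. In three dimensions its stable version falls below $\kappa_{n+1}$ from $n=34$ onward, and the error constant depends on $\theta$. At low orders, Theorem 2 is the relevant result.

(iv) Theorem 4 treats smooth periodic flows with prepared data and small amplitude, where the amplitude is independent of $\tau$. It does not cover shocks or walls. No simulations are reported.

## 4. Examples of application

The table compares the best possible single-relaxation count with the count of Theorem 2.

| Order $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| $d=2$, selection rule | 25 | 36 | 49 | 64 | 81 |
| $d=2$, Theorem 2 | **19** | **28** | **33** | **44** | **51** |
| $d=3$, selection rule | 55 | 91 | 140 | 204 | 285 |
| $d=3$, Theorem 2 | **36** | **61** | **75** | **111** | **136** |

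As $n\to\infty$, the ratio tends to $1/2$ in two dimensions and to $5/16$ in three.

At the Burnett level the sensors are explicit. Because $b\ge1$, stress and heat flux already measure the full strain rate and $\nabla T$. Choose linearly independent base velocities $c_1,\dots,c_d$.

- The $d$ sensors with input $\rho$ and velocities $c_j$ have linear readings $\tau(c_j\cdot\nabla\rho-\nabla\cdot u)$. They supply the density gradient.
- The $d(d-1)/2$ sensors with input $c_j\cdot\rho u$ and velocity $c_m$, $j<m$, have linear readings $\tau[c_m\cdot\nabla(c_j\cdot u)-c_j\cdot\nabla(\rho+T)]$. They supply the vorticity.

One linear solve then gives $\tau\nabla U$, and (6) becomes $s_\alpha=\tau\nabla\cdot\varepsilon(vp_\alpha)$, evaluated by the chain rule. On the base of Section 3.6, these are the stable models with 22 and 43 populations.

The same six sensors turn the 55-population base of [6] into a super-Burnett model with 61 populations. Its stress $\mathbf\Delta_2^*$ and heat flux $\mathbf\Delta_{3,1}^*$ are correct to third order. Their fluxes $\mathbf\Delta_3^*$ and $\mathbf\Delta_{4,2}^*$ lie in $K_2$ and are correct to second order. These are the orders obtained in [7] with 91 populations.

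## 5. Summary and prospect

The moment count of the DBM selection rule is optimal for single-relaxation collision terms, but not for local collision terms in general. Non-conserved moments, supplemented by a few sensors, contain enough information about gradients to double the order of a given model. Dividing the derivatives between the input and the output of the collision term lowers the growth of the population count from $n^d$ to $n^{(d+1)/2}$. The resulting models can be made stable and convergent at the predicted order.

The true minimal growth remains unknown. It also remains to decide whether the smallest models of Theorem 2 can be made stable, and to formulate wall conditions for the sensors.
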